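\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\px}{\partial_x}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\title[Global SQG fronts]{Global Surface Quasi-Geostrophic Fronts from Local Conservation of Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Hunter, Shu, and Zhang that the surface quasi-geostrophic (SQG) front equation on $\R$ has global solutions for small, smooth, localized initial data. The energy estimates come from a pointwise identity and an integration by parts, and the sharp decay comes from the local conservation of the $L^2$-norm. The proof uses no para-differential calculus, normal forms, resonance analysis, wave packets, or phase corrections.
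\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the initial value problem
\begin{equation}\label{ivp}
\left\{\begin{aligned}
&\vp_t(x,t)+\int_\R[\vp_x(x,t)-\vp_x(x+\zeta,t)]\bigg\{\frac1{|\zeta|}-\frac1{\sqrt{\zeta^2+[\vp(x,t)-\vp(x+\zeta,t)]^2}}\bigg\}\diff\zeta=2L\vp_x(x,t),\\
&\vp(x,0)=\vp_0(x),
\end{aligned}\right.
\end{equation}
for a real-valued function $\vp$, where $L=\log|\px|$ has symbol $\log|\xi|$. Hunter, Shu, and Zhang \cite{HSZ21} showed that small, smooth, localized data give rise to global solutions. We give a short proof of their result, in the somewhat stronger form of Theorem~\ref{global}.

Equation \eqref{ivp} arises from the surface quasi-geostrophic (SQG) equation
\[
\theta_t+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp(-\Delta)^{-1/2}\theta,
\]
when $\theta$ takes one constant value above the graph $y=\vp(x,t)$ and another below it. Derivations are given in \cite{HS18,HSZ20}. For periodic fronts and for bounded patches, the local theory goes back to Rodrigo \cite{Rod05} and Gancedo \cite{Gan08}, and it now extends to patches with $H^2$ boundaries \cite{CS26}. A front on $\R$ disperses, which makes a global theory for small data possible. The first result of this kind, for a more singular generalized SQG equation, is due to C\'ordoba, G\'omez-Serrano, and Ionescu \cite{CGI19}.

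There are two obstacles to global existence for \eqref{ivp}. The usual $H^s$-estimates lose a logarithm of a derivative, and a cubic nonlinearity is not integrable in time when solutions decay like $t^{-1/2}$. In \cite{HSZ21}, where $s=1200$, these obstacles are overcome by Weyl para-differential calculus and by the method of space-time resonances with a phase correction. Ai and Avadanei \cite{AA24} streamlined the para-linearization, replaced the resonance analysis by the wave packet testing of Ifrim and Tataru \cite{IT15}, and reached $s>4$. Using para-differential normal forms, they later reached $s>3$ \cite{AA23} and treated the generalized equations \cite{AA26}. Theirs are the simplest proofs that we know of. We remove both the para-differential calculus and the asymptotic analysis of the cubic term. Our argument works for integers $s\ge10$; it does not recover the low regularity results of \cite{AA24,AA23}, and it does not describe the asymptotic phase of the solution.

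For the energy estimates, we multiply by a power of the function $g=(1+\vp_x^2)^{-1/2}$. This is the pointwise version of the operator weight introduced in \cite{HSZ18,HSZ21} and simplified in \cite{AA24}, from which we also take the difference quotient form of the equation. We combine the pointwise identity of C\'ordoba and C\'ordoba \cite{CC04} with the symmetrization that is customary for patches \cite{Gan08}. The logarithmic loss then becomes the value of an explicit kernel on the diagonal, and the weight makes this value zero. A single lemma gives the $H^s$-estimate, uniqueness, and the estimate for the scaling-Galilean vector field of \cite{HSZ21}.

For the decay, we use the familiar scheme \cite{HN98,KP11,HSZ21} in which slowly growing energies are paired with a uniform bound for $\hat\vp$. The new point is the proof of that bound. It concerns only $|\hat\vp|^2$, so we study the Mellin transform of this density, which is $\frac12\int\vp\,|\px|^{i\tau}\vp\diff x$. Waves of frequency $\xi$ travel along the ray $x=-2t(1+\log|\xi|)$, so $|\px|^{i\tau}$ acts on the solution like multiplication by $e^{-i\tau(1+x/2t)}$. This function varies on a length scale of order $t$, and the nonlinearity conserves the mass $\int\vp^2\diff x$ locally. We therefore gain a factor $t^{-1}$, which makes the time derivative of the Mellin transform integrable. The exchange of momentum for $x/t$ is a standard device of scattering theory \cite{DG97}, and frequency-localized mass identities are central to the work of Ifrim and Tataru \cite{IT23} on nonlocalized data. We have not seen them used in the present way.

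Sections~\ref{sec:prelim} and \ref{sec:reform} introduce notation and put the equation in conservation form. Section~\ref{sec:energy} contains the energy estimates and the local theory. In Section~\ref{sec:global}, we state the main theorem and reduce it to three lemmas, which are proved in Sections~\ref{sec:linear}--\ref{sec:nonlinear}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and standard inequalities}
We fix an integer $s\ge10$, on which all constants may depend. We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, set $\jb{z}=(1+z^2)^{1/2}$, and use the unitary Fourier transform $\hat f(\xi)=(2\pi)^{-1/2}\int f(x)e^{-ix\xi}\diff x$. For $\lambda\in2^{\mathbb Z}$, the Littlewood--Paley projection $P_\lambda$ has symbol $\psi(|\xi|/\lambda)$, where $\psi$ is smooth and supported in $[1/2,2]$, and $\sum_\lambda P_\lambda=I$.

Besides Bernstein's inequalities, we use the Gagliardo--Nirenberg--Moser inequality \cite[Chapter 13, \S3]{Tay11}
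\begin{equation}\label{GN}
\|\px^{i_1}f\cdots\px^{i_\ell}f\|_2\lesssim\|f\|_\infty^{\ell-1}\|\px^{i_1+\dots+i_\ell}f\|_2,
\end{equation}
and, for $\sigma>0$ and smooth $F$ with $F(0)=0$, the bounds \cite[\S2.8]{BCD11}
\begin{equation}\label{tame}
\|f_1f_2\|_{H^\sigma}\lesssim\|f_1\|_\infty\|f_2\|_{H^\sigma}+\|f_2\|_\infty\|f_1\|_{H^\sigma},\qquad
\|F(f)\|_{H^\sigma}\le C(\|f\|_\infty)\|f\|_{H^\sigma}.
\end{equation}

We measure decay in the norm
\[
\|\vp\|_B=\sum_\lambda(\lambda^{1/3}+\lambda^3)\|P_\lambda\vp\|_\infty .
\]
Bernstein's inequalities give
\begin{equation}\label{Bnorm}
\|\vp_x\|_{W^{2,\infty}}+\|L\vp_{xx}\|_\infty+\sup_{x,\zeta}\frac{|\vp(x+\zeta)-\vp(x)|}{|\zeta|^{1/3}}\lesssim\|\vp\|_B\lesssim\|\vp\|_{H^4}.
\end{equation}

\subsection{Differences and symmetric kernels}
We write
\[
\delta f(x,\zeta)=f(x+\zeta)-f(x),\qquad q(x,\zeta)=\frac{\delta\vp(x,\zeta)}{\zeta}=\int_0^1\vp_x(x+\theta\zeta)\diff\theta .
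\]
Norms of functions of $(x,\zeta)$ are taken in $x$, with $\zeta$ fixed. Using the integral formula for $q$ when $|\zeta|\le1$, and the quotient when $|\zeta|\ge1$, we get from \eqref{Bnorm} that
\begin{equation}\label{qest}
|\partial_{x,\zeta}^\alpha q|\lesssim\jb\zeta^{-2/3}\|\vp\|_B\quad(|\alpha|\le2),\qquad
\|q\|_{H^j}\lesssim\jb\zeta^{-1}\|\vp\|_{H^{j+1}}\quad(j\ge0).
\end{equation}

We call a kernel $b(x,\zeta)$ \emph{symmetric} if it is invariant under the measure-preserving involution
\begin{equation}\label{swap}
(x,\zeta)\mapsto(x+\zeta,-\zeta),
\end{equation}
which exchanges the points $x$ and $x+\zeta$. For example, $q$ is symmetric, whereas $\delta f$ changes sign. If $b$ is symmetric and $C^1$, then $b_x$ is symmetric and
\begin{equation}\label{diag}
b_\zeta(x,0)=\tfrac12b_x(x,0).
\end{equation}
We associate with $b$ the operator
\[
A_bf(x)=\int_\R b(x,\zeta)\,\delta f(x,\zeta)\frac{\diff\zeta}{|\zeta|}.
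\]
It satisfies
\begin{equation}\label{Aest}
\px A_bf=A_bf_x+A_{b_x}f,\qquad\|A_bf\|_p\le\|f_x\|_p\int_\R\|b\|_\infty\diff\zeta\quad(1\le p\le\infty).
\end{equation}
For symmetric $b$, the change of variables \eqref{swap} gives
\begin{equation}\label{Asym}
\int f_1A_bf_2\diff x=-\frac12\iint b\,\delta f_1\,\delta f_2\frac{\diff\zeta\diff x}{|\zeta|}=\int f_2A_bf_1\diff x.
\end{equation}

\section{Reformulation of the equation}\label{sec:reform}

\subsection{Conservation form}
Let
\[
F(z)=1-\frac1{\sqrt{1+z^2}},\qquad G(z)=\int_0^zF,\qquad\Gamma(z)=\int_0^zG .
\]
All derivatives of $F$ are bounded, and $|F'|\le|z|$, $|F|\le z^2$, $|G|\le|z|^3$, $|\Gamma|\le z^4$. The equation in \eqref{ivp} is
\begin{equation}\label{eq}
\vp_t=2L\vp_x+\Nc(\vp),\qquad\Nc(\vp)=A_{F(q)}\vp_x=\px\Gc(\vp),\qquad\Gc(\vp)=\int_\R G(q)\sgn\zeta\diff\zeta .
\end{equation}
For two functions $\vp^0$, $\vp^1$ with difference quotients $q^0$, $q^1$, we have
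\begin{equation}\label{Gdiff}
\Gc(\vp^1)-\Gc(\vp^0)=A_b(\vp^1-\vp^0),\qquad b=\int_0^1F\big((1-\theta)q^0+\theta q^1\big)\diff\theta .
\end{equation}

\begin{lemma}\label{lem:N}
If $\vp\in H^4$, then
\begin{gather}
|\partial_{x,\zeta}^\alpha F(q)|\lesssim\jb\zeta^{-4/3}\|\vp\|_B^2\qquad(|\alpha|\le2),\label{Fest}\\
\|\Gc(\vp)\|_2+\|\Nc(\vp)\|_2\lesssim\|\vp\|_B^2\|\vp\|_{H^2},\qquad\|\px\Nc(\vp)\|_\infty\lesssim\|\vp\|_B^3.\label{Nest}
\end{gather}
For every real $\sigma\ge2$, the map $\Nc\colon H^\sigma\to H^{\sigma-3/2}$ is Lipschitz on bounded sets.
\end{lemma}

\begin{proof}
The chain rule and \eqref{qest} give \eqref{Fest}, and \eqref{Nest} follows from \eqref{qest}, \eqref{Aest}, and \eqref{Fest}. Next, since $|e^{i\xi\zeta}-1|\le2|\xi\zeta|^{1/2}$,
\[
\|q\|_{H^{\sigma-1/2}}\lesssim|\zeta|^{-1/2}\|\vp\|_{H^\sigma},\qquad\|q\|_\infty\lesssim\jb\zeta^{-1}\|\vp\|_{H^\sigma}.
\]
For $\vp^0$, $\vp^1$ in a bounded subset of $H^\sigma$, \eqref{tame} therefore shows that the integrand in \eqref{Gdiff} satisfies
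\[
\|b\,(q^1-q^0)\|_{H^{\sigma-1/2}}\lesssim|\zeta|^{-1/2}\jb\zeta^{-1}\|\vp^1-\vp^0\|_{H^\sigma},
\]
which is integrable in $\zeta$.
\end{proof}

\subsection{Local conservation of mass}
Taking $a=1$ in the next lemma gives $\int\vp\,\Nc(\vp)\diff x=0$, which is the conservation of mass observed in \cite{AA24}. We need the localized version.

\begin{lemma}\label{lem:mass}
If $\vp\in H^4$ and $a\colon\R\to\mathbb C$ is a bounded $C^1$ function with bounded derivative, then
\[
\left|\int a\,\vp_x\,\Gc(\vp)\diff x\right|\lesssim\|a_x\|_\infty\|\vp\|_B^2\|\vp\|_{H^1}^2 .
\]
\end{lemma}

\begin{proof}
We use \eqref{swap}, the identity $\delta(a\vp_x)=a\zeta q_x+\vp_x(x+\zeta)\,\delta a$, and $G(q)q_x=\px\Gamma(q)$ to obtain
\begin{align*}
2\int a\,\vp_x\,\Gc(\vp)\diff x&=-\iint\delta(a\vp_x)\,G(q)\sgn\zeta\diff x\diff\zeta\\
&=\iint\Big\{|\zeta|\,a_x\,\Gamma(q)-\vp_x(x+\zeta)\,\delta a\,G(q)\sgn\zeta\Big\}\diff x\diff\zeta .
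\end{align*}
The last expression is bounded by
\[
\|a_x\|_\infty\int|\zeta|\,\|q\|_\infty^2\|q\|_2\big(\|q\|_2+\|\vp_x\|_2\big)\diff\zeta .
\]
By \eqref{qest}, the integrand is $O(\jb\zeta^{-4/3}\|\vp\|_B^2\|\vp\|_{H^1}^2)$.
\end{proof}

\section{Energy estimates and local well-posedness}\label{sec:energy}

In order to construct solutions, we prove our estimates for the equation
\begin{equation}\label{visc}
\vp_t=2L\vp_x+\Nc(\vp)+\nu\vp_{xx},\qquad0\le\nu\le1 .
\end{equation}
In this section, constants may depend on an upper bound $K$ for the $B$-norms of the solutions involved, but not on $\nu$ unless indicated. A solution in $C([0,T];H^5)$ belongs to $C^1([0,T];H^3)$, and \eqref{Bnorm} and \eqref{Nest} give
\begin{equation}\label{phixt}
\|\vp_{xt}\|_\infty\lesssim\|\vp\|_B .
\end{equation}
We define the energy
\[
E(t)=\int\Big\{\vp^2+(1+\vp_x^2)^{-(2s+1)/2}(\px^s\vp)^2\Big\}\diff x .
\]
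It is comparable to $\|\vp\|_{H^s}^2$, with constants that depend only on a bound for $\|\vp_x\|_\infty$.

\begin{proposition}\label{apriori}
If a solution of \eqref{visc} is $C^1$ in time with values in every Sobolev space, then
\[
\frac{\mathrm dE}{\mathrm dt}\le C\|\vp\|_B^2E .
\]
\end{proposition}

The proof rests on the following linear estimate.

\begin{lemma}\label{lem:linear}
Let $n\ge0$ be an integer and $0\le\nu\le1$. Let $b(x,\zeta,t)$ be a real symmetric kernel, $C^2$ in $(x,\zeta)$ and $C^1$ in $t$, and set $g(x,t)=1-b(x,0,t)$. Suppose that, for some $c>0$ and some function $\beta(t)\le1/c$,
\[
g\ge c,\qquad|g_t|\le\beta,\qquad|\partial_{x,\zeta}^\alpha b|\le\beta\jb\zeta^{-4/3}\quad(|\alpha|\le2).
\]
If $v\in C_tH^2\cap C^1_tL^2$ is a real solution of
\begin{equation}\label{lin}
v_t=2Lv_x+A_bv_x+(n+1)A_{b_x}v+\nu v_{xx}+f,
\end{equation}
then
\[
\frac{\mathrm d}{\mathrm dt}\int g^{2n+1}v^2\diff x\le C(n,c)\big(\beta\|v\|_2^2+\|f\|_2\|v\|_2\big).
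\]
\end{lemma}

\begin{proof}
Let $\omega=g^{2n+1}$, so that $|\omega-1|+|\omega_x|+|\omega_{xx}|+|\omega_t|\lesssim\beta$. The terms that contain $\omega_t$ and $f$ satisfy the stated bound, and so does the viscous term, because $2\int\omega vv_{xx}\diff x\le\int\omega_{xx}v^2\diff x$.

{\bf 1.} We first absorb $L$ into the kernel. Since $\int(1-\cos\xi\zeta)e^{-|\zeta|}|\zeta|^{-1}\diff\zeta=\log(1+\xi^2)$, we have
\[
2Lv_x+A_bv_x=A_kv_x+\mathcal Rv,\qquad k=b-e^{-|\zeta|},
\]
where $\mathcal R$ has the bounded symbol $-i\xi\log(1+\xi^{-2})$. This operator is skew-adjoint, so
\[
\int\omega v\,\mathcal Rv\diff x=\int(\omega-1)v\,\mathcal Rv\diff x=O(\beta\|v\|_2^2).
\]
It remains to estimate $I=2\int\omega v\,\{A_kv_x+(n+1)A_{b_x}v\}\diff x$. The pointwise identities
\[
2v\,\delta v=\delta(v^2)-(\delta v)^2,\qquad2v\,\delta(v_x)=\delta\big((v^2)_x\big)-\partial_\zeta(\delta v)^2
\]
give $I=I_1+I_2$, where
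\begin{align*}
I_1&=\int\omega\big\{A_k(v^2)_x+(n+1)A_{b_x}(v^2)\big\}\diff x,\\
I_2&=-\iint\omega\big\{k\,\partial_\zeta(\delta v)^2+(n+1)b_x(\delta v)^2\big\}\frac{\diff\zeta\diff x}{|\zeta|}.
\end{align*}

{\bf 2.} In $I_1$, we move the operators onto $\omega$. By \eqref{Asym}, \eqref{Aest}, and $k_x=b_x$,
\[
I_1=\int v^2\big\{nA_{b_x}\omega-A_k\omega_x\big\}\diff x=O(\beta\|v\|_2^2).
\]

{\bf 3.} In $I_2$, we integrate by parts in $\zeta$. There is no boundary term at $\zeta=0$, since $(\delta v)^2=O(\zeta^2)$, and we get
\[
I_2=\iint\frac{(\delta v)^2}{|\zeta|}\,\omega\bigg\{b_\zeta-(n+1)b_x-\frac{\tilde k}{\zeta}\bigg\}\diff\zeta\diff x,\qquad\tilde k=b-(1+|\zeta|)e^{-|\zeta|}.
\]
The function $(\delta v)^2\tilde k/(\zeta|\zeta|)$ is integrable and changes sign under \eqref{swap}, so the factor $\omega$ that multiplies it may be replaced by $-\frac12\delta\omega$. Thus
\[
I_2=\iint\frac{(\delta v)^2}{|\zeta|}\,M\diff\zeta\diff x,\qquad M=\omega\big\{b_\zeta-(n+1)b_x\big\}+\frac{\delta\omega}{2\zeta}\,\tilde k .
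\]
The hypotheses imply that $|M|\lesssim\beta\jb\zeta^{-4/3}$ and $|M_\zeta|\lesssim\beta$. At $\zeta=0$, we have $\tilde k=-g$, $b_x=-g_x$, and $b_\zeta=-g_x/2$ by \eqref{diag}. Hence
\[
M(x,0)=\tfrac12\big\{(2n+1)\omega g_x-g\,\omega_x\big\}=0
\]
by the choice of $\omega$. It follows that $|M|/|\zeta|\lesssim\beta\jb\zeta^{-7/3}$. Since $\|\delta v\|_2\le2\|v\|_2$, we conclude that $|I_2|\lesssim\beta\|v\|_2^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{apriori}]
By Lemma~\ref{lem:mass} with $a=1$, the norm $\|\vp\|_2$ does not increase. The chain rule gives
\[
\px^{s+1}G(q)=F(q)\,\px^{s+1}q+(s+1)\,\px[F(q)]\,\px^sq+r,
\]
where $r$ is a linear combination of the terms
\[
G^{(\ell)}(q)\,\px^{j_1}q\cdots\px^{j_\ell}q,\qquad\ell\ge2,\quad1\le j_i\le s-1,\quad j_1+\dots+j_\ell=s+1.
\]
If $\ell\ge3$, we apply \eqref{GN} to $q_x$. If $\ell=2$, then $j_1,j_2\ge2$, so we can apply \eqref{GN} to $q_{xx}$ and use $|G''(q)|\le|q|$. In both cases, \eqref{qest} yields
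\[
\|r\|_2\lesssim\|q\|_{W^{2,\infty}}^2\|q\|_{H^{s-1}}\lesssim\jb\zeta^{-4/3}\|\vp\|_B^2\|\vp\|_{H^s}.
\]
Therefore $v=\px^s\vp$ solves \eqref{lin} with $n=s$, $b=F(q)$, and $f=\int r\sgn\zeta\diff\zeta$, where $\|f\|_2\lesssim\|\vp\|_B^2\|\vp\|_{H^s}$. Here $g=(1+\vp_x^2)^{-1/2}$ and $g_t=-F'(\vp_x)\vp_{xt}$. By \eqref{Fest} and \eqref{phixt}, Lemma~\ref{lem:linear} applies with $\beta=C\|\vp\|_B^2$, and the result follows.
\end{proof}

The same lemma controls differences of solutions.

\begin{proposition}\label{prop:diff}
Let $\vp^0,\vp^1\in C([0,T];H^5)$ solve \eqref{visc} with viscosities $\nu_0$, $\nu_1$. Set $v=\vp^1-\vp^0$ and $f=\nu_1\vp^1_{xx}-\nu_0\vp^0_{xx}$. Then
\[
\|v(t)\|_{H^1}\lesssim\bigg(\|v(0)\|_{H^1}+\int_0^t\|f\|_{H^1}\diff t'\bigg)\exp\bigg(C\int_0^t\big(\|\vp^0\|_B^2+\|\vp^1\|_B^2\big)\diff t'\bigg).
\]
\end{proposition}

\begin{proof}
Let $b$ be the kernel in \eqref{Gdiff}. It is an average of kernels $F(q)$, so by \eqref{Fest} and \eqref{phixt} it satisfies the hypotheses of Lemma~\ref{lem:linear} with $\beta=C(\|\vp^0\|_B^2+\|\vp^1\|_B^2)$. We have
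\begin{align*}
v_t&=2Lv_x+A_bv_x+A_{b_x}v+f,\\
(v_x)_t&=2Lv_{xx}+A_bv_{xx}+2A_{b_x}v_x+(A_{b_{xx}}v+f_x),
\end{align*}
and $\|A_{b_{xx}}v\|_2\lesssim\beta\|v_x\|_2$ by \eqref{Aest}. We apply the lemma with $\nu=0$, taking $n=0$ for $v$ and $n=1$ for $v_x$. Gr\"onwall's inequality for $\int(gv^2+g^3v_x^2)\diff x$ completes the proof.
\end{proof}

\begin{theorem}\label{local}
For every $\vp_0\in H^s$, problem \eqref{ivp} has a solution in $C([0,T];H^s)$, where $T>0$ depends only on an upper bound for $\|\vp_0\|_{H^s}$. On any interval $[0,T]$, a solution in this class is unique, and if $\|\vp(t)\|_B\le K$ there, then
\begin{equation}\label{Eest}
E(t)\le E(0)\exp\bigg(C(K)\int_0^t\|\vp\|_B^2\diff t'\bigg).
\end{equation}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:diff} gives uniqueness, even in $C([0,T];H^5)$.

Let $\nu>0$. For $0<t\le1$ and $\gamma\in\{0,1/4\}$, the operator $e^{t(2L\px+\nu\px^2)}$ maps $H^{\sigma-3/2}$ to $H^{\sigma+\gamma}$ with norm $O_\nu(t^{-3/4-\gamma/2})$, which is integrable in $t$. By Lemma~\ref{lem:N} and the contraction mapping theorem, \eqref{visc} has a solution $\vp^\nu\in C_tH^s$ with data $\vp_0$, which continues as long as its $H^s$-norm is bounded. Repeated use of Duhamel's formula with $\gamma=1/4$ shows that Proposition~\ref{apriori} applies to $\vp^\nu$ for $t>0$.

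As long as $\|\vp^\nu_x\|_\infty\le\|\px\vp_0\|_\infty+1$ and $E\le E(0)+1$, the $H^s$-norm of $\vp^\nu$ is bounded in terms of $\|\vp_0\|_{H^s}$. Then \eqref{phixt} and Proposition~\ref{apriori} bound $\|\vp^\nu_{xt}\|_\infty$ and $\mathrm dE/\mathrm dt$ from above in the same terms. Both conditions therefore persist on an interval $[0,T]$ that is independent of $\nu$.

By Proposition~\ref{prop:diff} and interpolation, $\vp^\nu$ converges in $C([0,T];H^{s-1})$ as $\nu\to0$. The limit $\vp$ solves \eqref{ivp} and is bounded and weakly continuous in $H^s$. The weights in $E$ and the $B$-norms converge uniformly, so \eqref{Eest} holds on $[0,T]$ by weak lower semicontinuity.

We obtain strong continuity by the usual argument (cf.\ \cite[\S3.2]{MB02}). By \eqref{Eest}, $\limsup_{t\downarrow0}E(t)\le E(0)$, and the weight in $E$ is continuous in time with values in $L^\infty$. Together with weak continuity, this gives $\vp(t)\to\vp_0$ in $H^s$. By uniqueness, we may restart the construction at any time, so $\vp$ is right continuous. The invariance of \eqref{eq} under $(x,t)\mapsto(-x,-t)$ gives left continuity. Finally, \eqref{Eest} extends to any solution in $C([0,T];H^s)$ by uniqueness and subdivision of the time interval.
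\end{proof}

\section{Global solution for small initial data}\label{sec:global}

Let
\[
\Sc=(x+2t)\px+t\partial_t
\]
be the scaling-Galilean vector field of \cite{HSZ21}. Our main result is the following.

\begin{theorem}\label{global}
Let $s\ge10$ be an integer. There are constants $\ve,C>0$, depending only on $s$, with the following property. If $\vp_0\in H^s(\R)$ and
\begin{equation}\label{data}
\|\vp_0\|_{H^s}+\|x\px\vp_0\|_{H^1}\le\ve_0
\end{equation}
with $0<\ve_0\le\ve$, then \eqref{ivp} has a unique solution $\vp\in C([0,\infty);H^s(\R))$, and
\[
\|\vp(t)\|_{H^s}+\|\Sc\vp(t)\|_{H^1}\le C\ve_0(1+t)^{C\ve_0^2},\qquad\|\vp(t)\|_B\le C\ve_0(1+t)^{-1/2}.
\]
\end{theorem}

Taking $s=1200$, and decreasing $\ve$ so that $C\ve^2\le10^{-4}$, we obtain the main theorem of \cite{HSZ21} (Theorem~5.1 there).

The \emph{bootstrap assumptions} are that $\vp\in C([0,T];H^s)$ solves \eqref{ivp} with data satisfying \eqref{data}, and that, for some $0<\ve_1\le1$,
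\begin{equation}\label{boot}
\|\vp(t)\|_B\le\ve_1(1+t)^{-1/2}\qquad\text{for }0\le t\le T .
\end{equation}
No constant below depends on $T$, $\ve_0$, or $\ve_1$.

\begin{proposition}[Bootstrap]\label{bootstrap}
There are constants $\ve_*\in(0,1]$ and $C_1$ such that the bootstrap assumptions with $\ve_1=\ve_*$ imply that $\|\vp(t)\|_B\le C_1\ve_0(1+t)^{-1/2}$ on $[0,T]$.
\end{proposition}

To prove this, we use the operator $\Lambda=x+2t+2tL$, as in \cite{AA24}, and the quantities
\[
X(t)=\|\vp(t)\|_{H^s}+\|\Lambda\vp_x(t)\|_2,\qquad\|\vp\|_Z=\sup_{\xi\ne0}|\xi|^{1/2}\jb\xi^{7/2}|\hat\vp(\xi)| .
\]
Let $\hat h=e^{-2it\xi\log|\xi|}\hat\vp$. For $\xi\ne0$, the Fourier transform of $\Lambda\vp_x$ is $-e^{2it\xi\log|\xi|}\partial_\xi(\xi\hat h)$, so
\begin{equation}\label{hest}
\|\jb\xi^s\hat h\|_2+\|\xi\partial_\xi\hat h\|_2\lesssim X .
\end{equation}
The next three lemmas are proved in Sections~\ref{sec:linear}, \ref{sec:scaling}, and \ref{sec:nonlinear}, respectively.

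\begin{lemma}[Pointwise decay]\label{decay}
If $t\ge1$ and $X(t)<\infty$, then
\[
\|\vp(t)\|_B\lesssim t^{-1/2}\|\vp(t)\|_Z+t^{-25/48}X(t).
\]
\end{lemma}

\begin{lemma}[Scaling-Galilean estimate]\label{scaling}
There is a constant $C_0$ such that the bootstrap assumptions imply
\[
X(t)+\|\Sc\vp(t)\|_{H^1}\lesssim\ve_0(1+t)^{C_0\ve_1^2}.
\]
\end{lemma}

\begin{lemma}[Nonlinear dispersive estimate]\label{Znorm}
If the bootstrap assumptions hold and $C_0\ve_1^2\le1/100$, then $\|\vp(t)\|_Z\lesssim\ve_0$ on $[0,T]$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{bootstrap}]
Choose $\ve_*\in(0,1]$ with $C_0\ve_*^2\le1/100$. For $t\le1$, we have $\|\vp\|_B\lesssim X\lesssim\ve_0$ by \eqref{Bnorm} and Lemma~\ref{scaling}. For $t\ge1$, the three lemmas give
\[
\|\vp(t)\|_B\lesssim\ve_0\big(t^{-1/2}+t^{-25/48+1/100}\big)\lesssim\ve_0t^{-1/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
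Take $\ve$ so small that $C_1\ve\le\ve_*/2$ and that \eqref{data} implies $\|\vp_0\|_B\le\ve_*/2$. Let $\vp$ be the maximal solution given by Theorem~\ref{local}. Since $\|\vp(t)\|_B$ is continuous in $t$, Proposition~\ref{bootstrap} shows that \eqref{boot} holds with $\ve_1=C_1\ve_0$ throughout the interval of existence. Lemma~\ref{scaling}, with this value of $\ve_1$, gives the remaining bounds in the theorem. In particular, $\|\vp(t)\|_{H^s}$ is bounded on bounded intervals, so the solution is global by Theorem~\ref{local}.
\end{proof}

\section{Linear dispersive estimate}\label{sec:linear}

We begin with a standard stationary phase bound.

\begin{lemma}\label{lem:osc}
Let $t,\lambda>0$, $x\in\R$, and $\Phi(\xi)=x\xi+2t\xi\log\xi$. If $f\in H^1$ is supported in $[\lambda/2,2\lambda]$, then
\[
\left|\int e^{i\Phi}f\diff\xi\right|\lesssim(\lambda/t)^{1/2}\|f\|_\infty+(\lambda/t)^{3/4}\|f'\|_2 .
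\]
\end{lemma}

\begin{proof}
Let $\mu=(t/\lambda)^{1/2}$, so that $\Phi''\ge\mu^2$ on $[\lambda/2,2\lambda]$. The part of this interval where $|\Phi'|\le\mu$ has length at most $2/\mu$ and contributes at most $2\mu^{-1}\|f\|_\infty$. The rest consists of at most two intervals $J$, on each of which
\[
\int_J\frac{\Phi''}{(\Phi')^2}\diff\xi\le\frac1\mu,\qquad\text{and hence}\qquad\int_J\frac{\diff\xi}{(\Phi')^2}\le\frac1{\mu^3}.
\]
We write $e^{i\Phi}=(e^{i\Phi})'/(i\Phi')$, integrate by parts, and use the Cauchy--Schwarz inequality. The integral over $J$ is then at most $3\mu^{-1}\|f\|_\infty+\mu^{-3/2}\|f'\|_2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{decay}]
Since $\vp$ is real, $P_\lambda\vp$ is a constant multiple of $\operatorname{Re}\int e^{i\Phi}f\diff\xi$, where $f=\psi(\xi/\lambda)\hat h$. We have $\|f\|_\infty\lesssim\lambda^{-1/2}\jb\lambda^{-7/2}\|\vp\|_Z$, and $\|f'\|_2\lesssim\lambda^{-1}X$ by \eqref{hest}. Thus
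\[
\|P_\lambda\vp\|_\infty\lesssim t^{-1/2}\jb\lambda^{-7/2}\|\vp\|_Z+t^{-3/4}\lambda^{-1/4}X .
\]
We use this bound for $\lambda\le\lambda_0=t^{1/12}$, and Bernstein's inequality $\|P_\lambda\vp\|_\infty\lesssim\lambda^{1/2-s}X$ for $\lambda>\lambda_0$. Multiplying by $\lambda^{1/3}+\lambda^3$ and summing, we get
\[
\|\vp\|_B\lesssim t^{-1/2}\|\vp\|_Z+\big(t^{-3/4}\lambda_0^{11/4}+\lambda_0^{7/2-s}\big)X .
\]
The first term in parentheses equals $t^{-25/48}$, and the second is at most $t^{-26/48}$ because $s\ge10$.
\end{proof}

\section{Scaling-Galilean estimate}\label{sec:scaling}

We estimate $\Sc\vp$ by comparing $\vp$ with a rescaled copy of itself. This also proves that $\Sc\vp$ belongs to $H^1$.

\begin{proof}[Proof of Lemma~\ref{scaling}]
By \eqref{Eest} and \eqref{boot},
\begin{equation}\label{Hs}
\|\vp(t)\|_{H^s}\lesssim\ve_0(1+t)^{C\ve_1^2}.
\end{equation}
For $1/2\le\kappa<1$ and $0\le t\le T$, let
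\[
\vp^\kappa(x,t)=\kappa^{-1}\vp\big(\kappa(x+2t\log\kappa),\kappa t\big).
\]
This function solves \eqref{eq}. Indeed, the nonlinear term is invariant under the rescaling, while $\vp_t$ and $2L\vp_x$ both acquire the extra term $2(\log\kappa)\vp_x$.

As $\kappa\uparrow1$, we have $\vp^\kappa\to\vp$ in $C([0,T];H^4)$, so $\|\vp^\kappa(t)\|_B\to\|\vp(t)\|_B$ uniformly in $t$. Since $\vp$ is $C^1$ in $(x,t)$, we also have
\[
\frac{\vp^\kappa-\vp}{\kappa-1}\to\Sc\vp-\vp\qquad\text{locally uniformly}.
\]
At $t=0$, the derivative $\partial_\kappa\vp^\kappa$ is $\kappa^{-2}(x\px\vp_0-\vp_0)$ evaluated at $\kappa x$. Hence \eqref{data} gives $\|\vp^\kappa(0)-\vp_0\|_{H^1}\lesssim(1-\kappa)\ve_0$. We apply Proposition~\ref{prop:diff} to $\vp$ and $\vp^\kappa$ with zero viscosity, divide by $1-\kappa$, and pass to the weak limit in $H^1$. The result is
\begin{equation}\label{Sest}
\|\Sc\vp(t)-\vp(t)\|_{H^1}\lesssim\ve_0\exp\bigg(C\int_0^t\|\vp\|_B^2\diff t'\bigg)\le\ve_0(1+t)^{C\ve_1^2}.
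\end{equation}
Finally, \eqref{eq} gives $\Lambda\vp_x=\Sc\vp-t\Nc(\vp)$, and $t\|\Nc(\vp)\|_2\lesssim\|\vp\|_{H^2}$ by \eqref{Nest} and \eqref{boot}. The lemma now follows from \eqref{Hs} and \eqref{Sest}.
\end{proof}

\section{Nonlinear dispersive estimate}\label{sec:nonlinear}

This section contains the proof of Lemma~\ref{Znorm}. We set $p=1/100$, so that $X(t)\lesssim\ve_0(1+t)^p$ by Lemma~\ref{scaling}.

\subsection{The distribution of mass in frequency}
The density of mass with respect to $y=\log\xi$ is
\[
\rho(y,t)=e^y|\hat\vp(e^y,t)|^2 .
\]
Since $|\hat\vp|$ is even, $\|\vp\|_Z^2=\sup_y\jb{e^y}^7\rho$. We have $\rho=|u|^2$ with $u(y)=e^{y/2}\hat h(e^y)$, and \eqref{hest} gives $\|\jb{e^y}^su\|_2+\|u_y\|_2\lesssim X$. Using $\rho(y)\le2\int_y^\infty|u||u_y|$, we deduce that
\begin{equation}\label{rho}
\rho(y,t)\lesssim\jb{e^y}^{-s}X(t)^2,\qquad\|\rho(\cdot,t)\|_{H^1}\lesssim X(t)^2 .
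\end{equation}
These bounds prove the lemma for $t\le1$. For larger times, we study
\[
m(\tau,t)=\int_\R e^{i\tau y}\rho(y,t)\diff y=\frac12\int_\R|\xi|^{i\tau}|\hat\vp(\xi,t)|^2\diff\xi,\qquad\tau\in\R .
\]
The linear term in \eqref{eq} does not change $|\hat\vp|$. Since $\vp$ is real and $|\xi|^{i\tau}$ is even, Plancherel's theorem gives
\begin{equation}\label{mt}
\partial_tm=\int\Nc(\vp)\,|\px|^{i\tau}\vp\diff x=-\int\Gc(\vp)\,|\px|^{i\tau}\vp_x\diff x .
\end{equation}

\subsection{From frequency to position}
We next replace the Fourier multiplier in \eqref{mt} by a function of $x/t$.

\begin{lemma}\label{lem:ray}
Let $t>0$, $\tau\in\R$, and $a(x)=e^{-i\tau(1+x/2t)}$. Then
\[
\big\||\px|^{i\tau}\vp_x-a\vp_x\big\|_2\le\jb\tau^2t^{-1}X(t).
\]
\end{lemma}

\begin{proof}
We have $x\vp_x=\Lambda\vp_x-2t(1+L)\vp_x\in L^2$, so $\xi\hat\vp\in H^1$. This function vanishes at $\xi=0$ because $\hat\vp\in L^2$. We may therefore differentiate $|\xi|^{i\tau}\xi\hat\vp$ by the product rule, with no contribution from the origin, and we find that
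\[
\Lambda|\px|^{i\tau}\vp_x=|\px|^{i\tau}(\Lambda\vp_x-i\tau\vp).
\]
Let $W(\tau)=e^{i\tau(1+x/2t)}|\px|^{i\tau}\vp_x$. This is a $C^1$ function of $\tau$ with values in $L^2_{\mathrm{loc}}$, and
\[
W'(\tau)=ie^{i\tau(1+x/2t)}\Big(1+\frac x{2t}+L\Big)|\px|^{i\tau}\vp_x=\frac i{2t}e^{i\tau(1+x/2t)}\Lambda|\px|^{i\tau}\vp_x .
\]
Hence $\|W'(\tau)\|_2\le\jb\tau X/(2t)$. The norm to be estimated is $\|W(\tau)-W(0)\|_2$, so the result follows by integration in $\tau$.
\end{proof}

We insert Lemma~\ref{lem:ray} into \eqref{mt}. The main term is bounded by Lemma~\ref{lem:mass}, with $\|a_x\|_\infty=|\tau|/(2t)$, and the error is bounded by \eqref{Nest}. For $1\le t\le T$, this gives
\begin{equation}\label{key}
|\partial_tm|\le\left|\int a\,\vp_x\,\Gc(\vp)\diff x\right|+\frac{\jb\tau^2}{t}X\|\Gc(\vp)\|_2\lesssim\frac{\jb\tau^2}{t}\|\vp\|_B^2X^2\lesssim\ve_0^2\jb\tau^2t^{2p-2},
\end{equation}
which is integrable in time.

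\subsection{The pointwise bound}
Let $1\le t_1\le t_2\le\min(2t_1,T)$ and $R\ge1$. We use Fourier inversion in $y$. For $|\tau|\le R$, we integrate \eqref{key} from $t_1$ to $t_2$. For $|\tau|>R$, we use the Cauchy--Schwarz inequality and the $H^1$-bound in \eqref{rho}. Thus
\[
|\rho(y,t_2)-\rho(y,t_1)|\lesssim\int_\R|m(\tau,t_2)-m(\tau,t_1)|\diff\tau\lesssim\ve_0^2t_1^{2p}\big(R^3t_1^{-1}+R^{-1/2}\big).
\]
We choose $R=t_1^{2/7}$. Together with the first bound in \eqref{rho} and $s\ge10$, this gives
\[
|\rho(y,t_2)-\rho(y,t_1)|\lesssim\ve_0^2t_1^{2p}\min\big\{t_1^{-1/7},\jb{e^y}^{-10}\big\}\le\ve_0^2\,t_1^{2p-3/70}\jb{e^y}^{-7},
\]
where the last step is a geometric mean with weights $3/10$ and $7/10$. The exponent $2p-3/70$ is negative. Summing over the dyadic time intervals between $1$ and $t$, and using \eqref{rho} at time $1$, we obtain
\[
\|\vp(t)\|_Z^2=\sup_y\jb{e^y}^7\rho(y,t)\lesssim\ve_0^2\qquad\text{for }1\le t\le T.
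\]
Lemma~\ref{Znorm} is proved, and with it Theorem~\ref{global}.\qed

\end{document}
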